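# Global Action-Angle Variables for Skew-Hermitian First Order Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct real action-angle variables for the hierarchies attached to the operator $d/dx-zJ-q(x)$, where $J$ and the Schwartz potential $q$ take values in an arbitrary compact Lie algebra. The eigenvalues of $J$ may have any multiplicities, and bound states are allowed. The set of potentials without bound states or real singularities is globally symplectomorphic to a Schwartz space on which the flows are rotations. An open dense set of potentials splits symplectically into this space and finitely many one-soliton spaces. The results cover the $N$-wave interaction for every $n$ and the focusing vector and matrix nonlinear Schrödinger equations.

## 1. Introduction

In finitely many degrees of freedom, complete integrability is defined by counting commuting integrals, and action-angle variables are a consequence. For an evolution equation on the line it is better to ask for the variables themselves. One wants a canonical transformation of the phase space onto a known space, after which the Hamiltonians depend on the actions alone. Such variables were found for KdV in [ZF] and for the nonlinear Schrödinger equation (NLS) in [ZM1].

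We study this question for the flows which preserve the spectrum of the $n\times n$ operator
$$\frac d{dx}-zJ-q(x),\qquad J+J^*=0,\quad q+q^*=0. \tag{1.1}$$
Beals and Sattinger [BS] treated the case in which $J$ has distinct eigenvalues and there are no bound states. For complex potentials they found Darboux coordinates which are pointwise functions of the scattering matrix. For skew-Hermitian potentials they obtained real coordinates when $n=3$, with angles given by elliptic integrals. In both cases the coordinate map is an injection defined on a dense set.

Manakov [Ma] had earlier given variables for the three-wave interaction which are nonlocal in the scattering matrix. See [GGIK] for the history of the $N$-wave problem and its extension to simple Lie algebras. Repeated eigenvalues occur for vector and matrix NLS. There Kulish [Ku] extracted action-angle variables from the scattering matrix by a symmetry transformation and a factorization. Terng and Uhlenbeck [TU] studied the symplectic form for general $J$. We know of no earlier proof that variables of this kind are global coordinates when $n>2$.

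In this paper $J$ is any noncentral element of any compact Lie algebra. We prove three results.

* The potentials without bound states or real singularities have global Birkhoff coordinates, that is, Cartesian action-angle variables. These fill out a Schwartz space (Theorem 3.4).
* If $J$ is regular, the actions and angles may be taken to be real pointwise functions of the scattering matrix. For $U(n)$ they are elementary functions (Theorem 3.5). This extends [BS, Theorem 3.9] to all $n$.
* On an open dense subset of the whole phase space, each bound state splits off as a finite dimensional symplectic factor (Theorem 3.6). The factors are described globally when the group is $U(n)$ or $J$ is regular. In the remaining cases we obtain their action-angle variables only locally.

We make no assertion about noncompact real forms, or about potentials with multiple or real singularities.

The main difficulty comes from repeated eigenvalues. The diagonal part of the scattering matrix then solves a noncommutative Riemann–Hilbert problem, which contributes a nonlocal term to the symplectic form. We write the solution as a multiplicative integral and show that the nonlocal term becomes local in the density of that integral. The local term which results is exactly the correction used by Alekseev [Al] to linearize Poisson–Lie moment maps; see also [AMW].

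Multiplicative integrals, and their relation to Riemann–Hilbert problems, are due to Potapov [Po] and Sakhnovich [Sa]. Their use here was suggested by the phase in the long-time asymptotics of [ZM2]. The splitting of the bound states is related to the symplectic refactorizations in [RV] and [LC].

Section 2 describes the phase space. Section 3 develops the scattering theory and states the results. In section 4 we express the symplectic form through a 2-form on the group and find a normal form for the latter. Section 5 treats multiplicative integrals. Theorems 3.4 and 3.5 are proved in section 6, and Theorem 3.6 in section 7.

## 2. The phase space and its symplectic form

Let $K\subset U(n)$ be a closed connected subgroup and $G\subset GL(n,\mathbb C)$ its complexification, with Lie algebras $\mathfrak k$ and $\mathfrak g$. Let $J\in\mathfrak k$ be noncentral. We may assume
$$J=i\operatorname{diag}(\lambda_11_{n_1},\dots,\lambda_r1_{n_r}),\qquad \lambda_1>\dots>\lambda_r .$$
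The words *diagonal*, *triangular* and *unipotent* refer to these blocks. We write $\pi_0,\pi_+,\pi_-$ for the projections onto the diagonal, strictly upper and strictly lower parts, and $A_\pm=\pi_\pm A$.

Let $L$ and $L_c$ be the centralizers of $J$ in $K$ and $G$, and let $\mathfrak l$ be the Lie algebra of $L$. We call $J$ *regular* if $L$ is abelian. Put
$$\mathfrak m=[J,\mathfrak k],\qquad \mathfrak n^\pm=\pi_\pm\mathfrak g,\qquad N^\pm=\exp\mathfrak n^\pm,\qquad B^\pm=L_cN^\pm .$$
The phase space is the Schwartz space $P=\mathcal S(\mathbb R;\mathfrak m)$, with the real, weakly nondegenerate form
$$\Omega=\tfrac12\int_{\mathbb R}\operatorname{tr}\big(dq\wedge(\operatorname{ad}J)^{-1}dq\big)\,dx. \tag{2.1}$$

Each $g$ in the dense open set $G_*=B^+N^-$ has a unique factorization
$$g\,v(g)=b(g),\qquad v(g)\in N^-,\quad b(g)\in B^+. \tag{2.2}$$
We set $\delta(g)=\pi_0b(g)$. Let $d_a(g)$ be the principal minor formed from the blocks $a+1,\dots,r$. Then $G_*$ consists of those $g\in G$ with $d_1(g)\cdots d_{r-1}(g)\ne0$. Indeed, the factorization in $GL(n)$ is continuous on this set, $G_*$ is dense in it, and $N^-$ and $B^+$ are closed.

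For $v\in N^-$ there is similarly a unique factorization
$$v^*v=n^*\Delta(v)\,n,\qquad n\in N^+,\quad \Delta(v)\in L_c\ \text{ positive definite}. \tag{2.3}$$
If $s\in K_*=K\cap G_*$, then $\Delta(v(s))=\delta(s)^*\delta(s)$. Let
$$\Sigma=\{s\in K_*:\ \delta(s)\text{ is positive definite}\}.$$
Multiplication $L\times\Sigma\to K_*$ is a diffeomorphism. So is $v:\Sigma\to N^-$, whose inverse is $v\mapsto\Delta^{1/2}nv^{-1}$.

A map between open subsets of Fréchet spaces is smooth if and only if it takes smooth families to smooth families [KM]. We verify smoothness in this form, with the help of the following consequence of the interpolation inequalities.

**(2.4) Remark.** Suppose that $f(x,\epsilon)$ is rapidly decreasing in $x$ and that all its derivatives are bounded, in each case locally uniformly in the parameters $\epsilon$. Then all its derivatives are rapidly decreasing.

## 3. The scattering transform; statement of results

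The first three results of this section are well known for distinct eigenvalues [BC]; compare [TU] for repeated ones. We prove them in the form needed here. Write $f^x=e^{xzJ}fe^{-xzJ}$. If $z$ lies in the upper half plane $\mathbb C_+$, then $f^x\to\pi_0f$ exponentially as $x\to-\infty$ for lower triangular $f$, and as $x\to+\infty$ for upper triangular $f$.

Consider the equation
$$\partial_x\psi=(zJ+q)\psi,\qquad \operatorname{Im}z\ge0. \tag{3.1}$$
For real $z=\xi$, let $\psi$ be the solution with $\psi e^{-x\xi J}\to1$ as $x\to-\infty$. The *scattering matrix* is $s(\xi)=\lim_{x\to+\infty}e^{-x\xi J}\psi$. It lies in $K$, and
$$s^{-1}ds=\int\psi^{-1}dq\,\psi\,dx. \tag{3.2}$$

For $z\in\mathbb C_+$, *frames* are $G$-valued solutions $\psi^\pm$ such that $\psi^\pm e^{-xzJ}\to1$ as $x\to\pm\infty$. For real $z$ they are solutions $\psi^-\in\psi N^-$ and $\psi^+\in\psi s^{-1}N^+$. In both cases $\psi^\pm$ is unique up to a right factor in $N^\pm$.

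Put $S(z)=(\psi^+)^{-1}\psi^-$, and call $z$ *singular* for $q$ if $S(z)\notin G_*$. At a nonsingular point the quantities
$$\Psi=\psi^-v(S)=\psi^+b(S),\qquad m=\Psi e^{-xzJ},\qquad \delta(z)=\delta(S(z))$$
do not depend on the frames. A point $z\in\mathbb C_+$ is nonsingular exactly when there is a solution $\Psi$ for which $\Psi e^{-xzJ}$ is bounded and tends to $1$ at $-\infty$. That solution is the one above, and $m\to\delta(z)$ at $+\infty$. On the real axis $\Psi=\psi\,v(s)$ and $\delta=\delta(s)$.

**Proposition 3.1.** (a) *Frames can be chosen holomorphic in $z\in\mathbb C_+$, smooth up to the real axis, and locally smooth in $q$. For $z\in\mathbb C_+$ the limits defining them are attained rapidly, with all derivatives.*

(b) *All large $z$ are nonsingular, locally uniformly in $q$. As $z\to\infty$ we have $m=1+m_1/z+O(z^{-2})$ uniformly in $x$, where $q=[m_1,J]$. Moreover $v(s(\xi))-1$ is rapidly decreasing. Both estimates may be differentiated in $q$, and the second also in $\xi$.*

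*Proof.* If $\int\|q\|<1$, the equation
$$m(x)=1+\int_{-\infty}^x\big((\pi_0+\pi_+)(qm)(y)\big)^{x-y}dy-\int_x^\infty\big(\pi_-(qm)(y)\big)^{x-y}dy \tag{3.3}$$
is solved by iteration for $\operatorname{Im}z\geq0$. Differentiation in $z$ produces powers of $x-y$, which are absorbed by the decay of $q$. For $z\in\mathbb C_+$, (3.3) shows that $m$ tends rapidly to $1$ at $-\infty$ and to a diagonal matrix $\delta$ at $+\infty$. Also $\det m=1$. For real $z$ it shows that $me^{xzJ}=\psi v(s)\in G$. By analyticity $m\in G$ for all $z$.

For general $q$ we follow [Zh] and apply this to smooth cutoffs of $q$ near $-\infty$ and near $+\infty$. Take $\psi^-=me^{xzJ}$ for the first cutoff and $\psi^+=m\delta^{-1}e^{xzJ}$ for the second, and continue both as solutions of (3.1). This proves (a).

Define $m_0=1$ and, recursively, $[J,m_{k+1}]=m_k'-qm_k$ with $m_{k+1}(-\infty)=0$. The diagonal part of $m_{k+1}$ is fixed by the solvability of the next equation. The derivatives and off-diagonal parts of the $m_k$ belong to $\mathcal S$. For large $z$, the substitution $m=(\sum_{j\le k}m_jz^{-j})f$ gives an equation for $f$ of the same form, with a potential which is $O(z^{-k})$ in $\mathcal S$. Solving (3.3) for $f$, with $k$ arbitrary, proves (b). ∎

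**Lemma 3.2.** *Let $w$ be a positive definite matrix function on $\mathbb R$ with $w^{\pm1}$ bounded and $w-1\in L^2$. There is a unique holomorphic function $F=F[w]$ on $\mathbb C_+$ such that $F^{\pm1}$ is bounded, $F(iy)\to1$ as $y\to\infty$, and $F^*F=w$ on $\mathbb R$. If $w$ takes values in $G$ or $L_c$, so does $F$.*

*The maps $w-1\mapsto F^{\pm1}-1$ are smooth from $L^2\cap L^\infty$ to the Hardy space $H^2$. Where $\|w-1\|_2$ and $\|w^{\pm1}\|_\infty$ are bounded, their derivatives are bounded and $\|F^{\pm1}-1\|_2\le C\|w-1\|_2$.*

*Proof.* This is the classical factorization of [WM]. Let $C_+$ be the projection onto $H^2$. The operator $f\mapsto C_+(wf)$ is positive definite on $H^2$. Hence there are $f,g\in H^2$ with $w(1+f)=1+g^*$, and they depend on $w$ as asserted.

The function $(1+g)(1+f)-1$ belongs to $H^1+H^2$ and is Hermitian on $\mathbb R$, so it vanishes. Take $F=1+g$. Then $F^*F=w$, so $F^{\pm1}$ has bounded boundary values and is therefore bounded.

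Extend $F$ to the lower half plane as $F(\bar z)^{*-1}$. The quotient of two solutions is then a bounded entire function, which gives uniqueness. Finally, a reductive subgroup of $GL(n)$ is the stabilizer of a vector $e$ in some rational representation. If $w$ fixes $e$, then $Fe$ is bounded and entire, so $Fe=e$. ∎

Let $P_0$ be the set of potentials with no singular points. It is open by Proposition 3.1.

**Proposition 3.3.** *The map $q\mapsto v(s(\cdot))$ is a diffeomorphism of $P_0$ onto the set of functions $v:\mathbb R\to N^-$ with $v-1\in\mathcal S$. Moreover $\delta=F[\Delta(v)]$.*

*Proof.* For $q\in P_0$, uniqueness in Lemma 3.2 gives $\delta=F[\Delta(v)]$ and
$$m(x,\cdot)=F[(v^*v)^x]. \tag{3.4}$$
Hence the map is injective.

Conversely, given $v$, define $m$ by (3.4). All $x$-derivatives of $m-1$ are bounded in $H^2$. Let $R=m_xm^{-1}+z(mJm^{-1}-J)$. On the real axis $\Psi=me^{x\xi J}$ satisfies $\Psi^*\Psi=v^*v$, so $R$ is skew-Hermitian. Since $R/(z+i)\in H^2$, the Fourier transform of $R$ is supported at the origin, and $R$ is independent of $z$. Call it $q(x)$. Letting $z\to i\infty$ in $z[m,J]=qm-m_x$ shows that $q$ is off-diagonal, so $q\in\mathfrak m$.

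Put $u=1+C_+(v^x-1)$. This function is unipotent, and $u^{\pm1}$ is bounded on $\mathbb C_+$ uniformly in $x$. By Fourier transformation, $\|v^x-u\|_2$ and, for fixed $z\in\mathbb C_+$, $u(z)-1$ decrease rapidly as $x\to-\infty$. Since
$$m=F[(v^xu^{-1})^*(v^xu^{-1})]\,u,$$
$m(x,z)$ tends rapidly to $1$.

Next let $\delta=F[\Delta(v)]$. Applying Lemma 3.2 to the translates of $\Delta(v)$ shows that $\delta$ has bounded derivatives on $\mathbb R$. With $n$ as in (2.3) and $n'=\delta n\delta^{-1}$, we have $m=F[(n'^*n')^x]\,\delta$. The preceding argument now shows that $m\to\delta$ rapidly as $x\to+\infty$.

By Remark (2.4), the function $q=(m_x-i[J,m])m^{-1}$, evaluated at $z=i$, belongs to $P$ and depends smoothly on $v$. The existence of $m$ shows that $q$ has no singular points in $\mathbb C_+$. There are none on $\mathbb R$ because $\delta^{-1}$ is bounded. Finally $v(s)^*v(s)=\Psi^*\Psi=v^*v$, which forces $v(s)=v$. ∎

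For $\mu$ in the center of $\mathfrak l$, define $\mathcal H_{\mu,k}$ by
$$\operatorname{tr}(\mu\log\delta(z))\sim-\sum_{k\ge0}\mathcal H_{\mu,k}\,z^{-k-1},\qquad z\to\infty. \tag{3.5}$$
These are the Hamiltonians of the hierarchies [BS, §6]. The case $k=1$ is the $N$-wave interaction. The case $K=U(n)$, $r=2$, $\mu=J$, $k=2$ is matrix NLS.

Fix a maximal torus of $K$ whose Lie algebra contains $J$. Choose a basis $E_1,\dots,E_N$ of $\mathfrak n^+$ consisting of root vectors which are orthonormal for $\operatorname{tr}(XY^*)$. Identify $A\in\mathfrak m$ with $(a_\nu)\in\mathbb C^N$ by $A_+=\sum a_\nu E_\nu$, and write $[\mu,E_\nu]=i\mu_\nu E_\nu$. Set
$$\omega_0=\frac1i\sum_\nu da_\nu\wedge d\bar a_\nu,\qquad \Omega_0=\frac1{2\pi}\int\omega_0(A(\xi))\,d\xi .$$

**Theorem 3.4.** *There is a diffeomorphism $q\mapsto(a_\nu)$ of $P_0$ onto $\mathcal S(\mathbb R;\mathbb C^N)$ under which $\Omega=\Omega_0$ and*
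$$\mathcal H_{\mu,k}=\frac1{2\pi}\sum_\nu\mu_\nu\int\xi^k|a_\nu(\xi)|^2d\xi. \tag{3.6}$$

Thus the $|a_\nu(\xi)|^2$ are actions, the $\arg a_\nu(\xi)$ are angles, and the flows are $a_\nu\mapsto e^{it\mu_\nu\xi^k}a_\nu$.

**Theorem 3.5.** *Let $J$ be regular. There are smooth real functions $p_\nu\geq0$ on $K_*$, and functions $\theta_\nu$ defined modulo $\pi$ where $p_\nu>0$, with the following property. The coordinates in Theorem 3.4 may be chosen so that*
$$|a_\nu(\xi)|^2=p_\nu(s(\xi)),\qquad \arg a_\nu(\xi)\equiv\theta_\nu(s(\xi))\pmod\pi .$$
*The flows generated by the actions act pointwise on $s$. For $K=U(n)$ the $p_\nu$ and $\theta_\nu$ are elementary functions.*

Choose a system of positive roots containing the roots of $\mathfrak n^+$. Below, $\alpha$ denotes a simple root which occurs in $\mathfrak n^+$. Let $\iota_\alpha:SL(2)\to G$ be the corresponding homomorphism, taking $SU(2)$ into $K$. Let $h_\alpha$ and $e_{-\alpha}$ be the images of $\operatorname{diag}(1,-1)$ and of the lower matrix unit. By the Bruhat decomposition there are finitely many double cosets $B^+gB^-$. The open one is $G_*$, and those of codimension one are
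$$D_\alpha=B^+\iota_\alpha\begin{pmatrix}0&1\\-1&0\end{pmatrix}B^- .$$

**(3.7) Definition.** A potential is *generic* if it has no real singular point and, at each singular point, the curve $S(z)$ crosses some $D_\alpha$ transversally. We call $\alpha$ the *type* of the point.

A generic potential has finitely many singular points. For $K=U(n)$ the definition says that $d_1\cdots d_{r-1}(S(z))$ has only simple zeros and that none of them is real.

**Theorem 3.6.** *The generic potentials form an open dense subset of $P$. For each $\alpha$ there is a finite dimensional symplectic manifold $(X_\alpha,\Omega_\alpha)$, with a submersion $z=\xi+i\eta:X_\alpha\to\mathbb C_+$, such that the following hold.*

(a) *The manifold of generic potentials with numbered singular points $z_1,\dots,z_l$ of types $\alpha_1,\dots,\alpha_l$ is symplectomorphic to the subset of*
$$\mathcal S(\mathbb R;\mathbb C^N)\times X_{\alpha_1}\times\dots\times X_{\alpha_l}$$
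*on which the $z_j$ are distinct.*

(b) *In these coordinates $\mathcal H_{\mu,k}$ is the sum of (3.6) and*
$$\frac2{k+1}\sum_j\operatorname{Im}\operatorname{tr}(\mu h_{\alpha_j})\,\operatorname{Im}z_j^{k+1}.$$

(c) *The functions $\xi$ and $\eta$ are in involution on $X_\alpha$.*

(d) *If $J$ is regular, then $X_\alpha=\{(z,\rho,\phi)\}=\mathbb C_+\times\mathbb R\times\mathbb R/2\pi\mathbb Z$ and*
$$\Omega_\alpha=\operatorname{tr}(h_\alpha^2)\,(d\xi\wedge d\rho-d\eta\wedge d\phi).$$
*If $K=U(n)$ and $\alpha$ joins the blocks $a$ and $a+1$, then*
$$X_\alpha=\{(\xi,\rho,y,y')\in\mathbb R^2\times\mathbb C^{n_a}\times\mathbb C^{n_{a+1}}:\ |y|^2=|y'|^2=2\eta>0\}/U(1),$$
*where $U(1)$ multiplies $y$ and $y'$ by the same phase, and*
$$\Omega_\alpha=2\,d\xi\wedge d\rho+\frac1i\sum dy_j\wedge d\bar y_j-\frac1i\sum dy'_j\wedge d\bar y'_j .$$

By (c) and Carathéodory's theorem, $\xi$ and $\eta$ are locally among the momenta of a Darboux system on $X_\alpha$. Hence there are action-angle variables near every generic potential. For $U(n)$ the discrete actions are $\xi$, $|y_j|^2$ and $|y_j'|^2$, subject to one linear relation. On the open dense set where the $\operatorname{Re}z_j$ are distinct, numbering by real parts makes the map in (a) single valued.

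## 4. A 2-form on $K$ and its normal form

For matrix functions $g,h$ on a manifold put
$$\langle g|h\rangle=\operatorname{tr}(g^{-1}dg\wedge dh\,h^{-1}),\qquad (g|h)=\operatorname{Im}\langle g|h\rangle .$$
Direct expansion gives
$$\langle g|h\rangle+\langle gh|k\rangle=\langle g|hk\rangle+\langle h|k\rangle. \tag{4.1}$$
We denote the common value by $\langle g|h|k\rangle$ and its imaginary part by $(g|h|k)$. Two facts will be used repeatedly. If $g$ and $h$ are unitary, then $(g|h)=0$. If both are upper triangular, or both lower triangular, then $\langle g|h\rangle=\langle\pi_0g|\pi_0h\rangle$.

Define $\varpi(S)=\langle S|v(S)\rangle$ on $G_*$, and $\omega=\operatorname{Im}\varpi$ on $K_*$.

**Lemma 4.1.** *Let $p\in B^+$ and $p'\in B^-$ be variable, with diagonal parts $\ell$ and $\ell'$. Then*
$$\varpi(pSp')=\varpi(S)+\langle\ell|\delta(S)|\ell'\rangle-\langle p|S|p'\rangle. \tag{4.2}$$
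*In particular, for $s\in K_*$ and $\ell,\ell'\in L$,*
$$\omega(\ell s\ell')=\omega(s)+(\ell|\delta(s)|\ell'). \tag{4.3}$$

*Proof.* We have $v(pS)=v$ and $v(Sp')=p'^{-1}v\ell'$. By (4.1),
$$\langle p|S\rangle+\varpi(pS)=\langle p|b\rangle+\varpi(S),\qquad
\langle S|p'\rangle+\varpi(Sp')=\langle S|v\ell'\rangle=\varpi(S)+\langle b|\ell'\rangle .$$
Combining these gives (4.2). ∎

From now on $d$ acts on the potential, with $z$ held fixed.

**Proposition 4.2.** *On the set of generic potentials,*
$$\Omega=\frac1{2\pi}\int\omega(s(\xi))\,d\xi-\operatorname{Re}\sum_j\operatorname{Res}_{z_j}\varpi(S(z)). \tag{4.4}$$

For distinct eigenvalues and no singular points this is, up to sign, [BS, (3.12)]. The proof uses a residue at infinity, in the manner of [KP].

*Proof.* By (4.2) the residues do not depend on the frames. Both sides of (4.4) are continuous in the tangent vectors, so we may take these to be compactly supported. We may then keep $\psi^\pm$ fixed near $\pm\infty$, so that $S^{-1}dS=\int(\psi^-)^{-1}dq\,\psi^-dx$. Let
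$$W(z)=\int\operatorname{tr}(dq\wedge d\Psi\,\Psi^{-1})\,dx .$$
By Proposition 3.1, $W=-2\Omega/z+O(z^{-2})$. Therefore
$$\lim_{R\to\infty}\int_{-R}^RW\,d\xi=2\pi i\Big(\Omega+\sum\operatorname{Res}W\Big).$$
Substituting $\Psi=\psi^-v(S)$ gives
$$W=\int\operatorname{tr}\big(dq\wedge d\psi^-(\psi^-)^{-1}\big)dx+\varpi(S).$$
The first term is holomorphic in $\mathbb C_+$. On the real axis we may use $\psi$ and $s$ in place of $\psi^-$ and $S$, and then the first term is real. Taking imaginary parts gives (4.4). ∎

We need a continuous version of $\langle g|h\rangle$. If $\partial_tT=\mathcal AT$ along a path, with $T=1$ at its starting point, put
$$\mathcal W=\int\operatorname{tr}(d\mathcal A\wedge dT\,T^{-1})\,dt .$$
This form is real if $\mathcal A\,dt$ is skew-Hermitian. Suppose that the path is cut into two parts with propagators $T_1$ and $T_2$. Since $T_2^{-1}dT_2=\int T^{-1}d\mathcal A\,T\,dt$ along the second part,
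$$\mathcal W=\mathcal W_1+\mathcal W_2+\langle T_2|T_1\rangle. \tag{4.5}$$
For $M\in i\mathfrak l$, let $\beta(M)$ be $\operatorname{Im}\mathcal W$ for the constant coefficient $\mathcal A=M$ on $[0,\pi]$. Thus
$$\beta=\operatorname{Im}\int_0^\pi\operatorname{tr}\big(dM\wedge d(e^{cM})e^{-cM}\big)dc .$$
On $\Sigma$ we set $M=\pi^{-1}\log\delta$ and $\tilde\omega=\omega-\beta(M)$. On $\mathfrak m$ we set
$$M(A)=\frac1{2\pi}\pi_0[A_+,A_+^*].$$

**Theorem 4.3.** *There is a diffeomorphism $\sigma:\mathfrak m\to\Sigma$, commuting with conjugation by $L$, such that*
$$\sigma(0)=1,\qquad\sigma^*\tilde\omega=\omega_0,\qquad \delta(\sigma(A))=e^{\pi M(A)}. \tag{4.6}$$

*Proof.* We first show that $\tilde\omega$ is closed. Let $\chi(g)=\frac13\operatorname{Im}\operatorname{tr}(g^{-1}dg)^3$. Then $d(g|h)=\chi(g)+\chi(h)-\chi(gh)$. Now $\chi$ vanishes on $K$ and on $N^-$, and $\chi(b)=\chi(\delta)$. Hence $d\omega=-\chi(\delta)$. With $\Theta=d(e^{cM})e^{-cM}$ we have
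$$\partial_c\tfrac13\operatorname{tr}\Theta^3=\operatorname{tr}(dM\wedge\Theta\wedge\Theta)=-d\operatorname{tr}(dM\wedge\Theta).$$
So $d\beta=-\chi(e^{\pi M})$, and $d\tilde\omega=0$.

Next we compute the moment map. For $X\in\mathfrak l$, let $X^\#$ be the vector field of conjugation by $X$, and put $D=\operatorname{ad}M$. By (4.3),
$$\iota_{X^\#}\omega=\operatorname{Im}\operatorname{tr}X(d\delta\,\delta^{-1}+\delta^{-1}d\delta)=\operatorname{Im}\operatorname{tr}\Big(X\,\frac{2\sinh\pi D}{D}\,dM\Big).$$
From $\Theta=\int_0^ce^{c'D}dM\,dc'$ we obtain
$$\beta(\dot M,M')=\operatorname{Im}\operatorname{tr}\Big(\dot M\,\frac{2(\sinh\pi D-\pi D)}{D^2}\,M'\Big).$$
Taking $\dot M=[X,M]$ and subtracting gives
$$\iota_{X^\#}\tilde\omega=dH_X,\qquad H_X=2\pi\operatorname{Im}\operatorname{tr}(XM). \tag{4.7}$$
The same identity holds for $\omega_0$ and $M(A)$, by direct computation.

Now suppose that $\dot s$ lies in the kernel of $\tilde\omega$. By (4.7), $\dot\delta=0$. Hence $\omega(\dot s,\cdot)$ vanishes on the tangent space of $\Sigma$. By (4.3) it also vanishes on $\mathfrak ls$, and therefore on all of $T_sK$.

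Put $X=s^{-1}\dot s$ and $Y=\dot vv^{-1}$, and define $X',Y'$ in the same way for any $s'\in T_sK$. The matrix $v^{-1}(X+Y)v=b^{-1}\dot b$ is strictly upper triangular, and $v^{-1}(X'+Y')v$ is upper triangular. Hence $\operatorname{tr}(X+Y)(X'+Y')=0$, and
$$0=\omega(\dot s,s')=\operatorname{Im}\operatorname{tr}(XY'-X'Y)=-2\operatorname{Im}\operatorname{tr}(X'Y).$$
This holds for all $X'\in\mathfrak k$, so $Y\in\mathfrak k$. As $Y$ is nilpotent, $Y=0$, and so $\dot s=0$. Thus $\tilde\omega$ is symplectic.

Identify $\Sigma$ with $\mathfrak m$, equivariantly, by $v(s)=\exp(-A_-)$. At the origin $\tilde\omega=\omega_0$. Let $E$ be the Euler field. The radial homotopy formula gives an $L$-invariant primitive $\vartheta$ of $\tilde\omega$ with $2\vartheta=\iota_E\omega_0+O(|A|^2)$. Define $Z$ by $\iota_Z\tilde\omega=2\vartheta$. Then $Z$ is invariant, $Z=E+O(|A|^2)$, and $\mathcal L_Z\tilde\omega=2\tilde\omega$. Applying $\mathcal L_Z$ to (4.7) gives $ZH_X=2H_X$.

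On $\Sigma$ we have $0<d_a\le1$ and $\det s=1$, so
$$H_J=-2\sum_a(\lambda_a-\lambda_{a+1})\log d_a .$$
This function is proper and nonnegative, and it vanishes only at $s=1$. Hence $Z$ is complete, and all its backward orbits tend to the origin.

A smooth field $E+O(|A|^2)$ is conjugate to $E$ near the origin, by a diffeomorphism tangent to the identity [St], [BLM]. The two flows extend this to a global diffeomorphism $\sigma$. It is unique, because a smooth map commuting with dilations is linear. Therefore it is equivariant.

The form $\sigma^*\tilde\omega$ is homogeneous of degree two, so it has constant coefficients and equals $\omega_0$. Finally, $M\circ\sigma$ and $M(A)$ both satisfy (4.7) for $\omega_0$ and vanish at the origin, so they coincide. ∎

In the principal cases $\sigma$ can be written down. Part (b) below is a form of the coordinates of Soibelman [So] and Lu [Lu] on Bruhat cells.

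**Proposition 4.4.** *Let $K=U(n)$. The following maps have the properties stated in Theorem 4.3.*

(a) *If $r=2$ and $a$ is the upper right block of $A$, take*
$$\sigma(A)=\begin{pmatrix}e^{-aa^*/2}&a\,\varphi(a^*a)\\-\varphi(a^*a)\,a^*&e^{-a^*a/2}\end{pmatrix},\qquad\varphi(x)=\sqrt{(1-e^{-x})/x}.$$

(b) *If $r=n$, let $g_{jk}$ be the $2\times2$ matrix in (a) with $a=A_{jk}$, placed in rows and columns $j,k$. Take*
$$\sigma(A)=g_{n-1,n}\cdots g_{23}\,g_{1n}\cdots g_{13}\,g_{12},$$
*with the factors in lexicographic order from right to left.*

*Proof.* (a) The map is equivariant, and $\delta=\operatorname{diag}(e^{aa^*/2},e^{-a^*a/2})=e^{\pi M(A)}$. The map $a\mapsto v$ acts on singular values by $x\mapsto(e^{x^2}-1)^{1/2}$, so $\sigma$ is a diffeomorphism.

By (4.7), the invariant form $\sigma^*\tilde\omega-\omega_0$ annihilates the directions of the $L$-orbits. It also vanishes on real matrices. Every orbit contains a real diagonal matrix, and at a generic such matrix the orbit directions and the real directions span the tangent space. Hence the form is zero.

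(b) Here $\beta=0$. Let $s_1$ be the product of the factors indexed by an initial segment $\Phi$, and let $s_2$ be the next factor. Write $s_iv_i=b_i$ as in (2.2). Let $\mathcal B_\Phi$ be the group whose off-diagonal entries are allowed in position $(j,k)$ for $(j,k)\in\Phi$, and in position $(k,j)$ for the other pairs $j<k$. This is the triangular group for another ordering of the indices, and it contains $v_2$.

Assume inductively that $b_1\in\mathcal B_\Phi$. Within $\mathcal B_\Phi$ we can factor $b_1u=v_2c$, where $u$ is lower unipotent and $c$ is upper triangular with the same diagonal as $b_1$. Then $s_2s_1v_1u=b_2c$. Thus the diagonal factors multiply, and the inductive assumption passes to the next segment. By (4.1),
$$\omega(s_2s_1)=\omega(s_1)+\omega(s_2)+(b_1|u)-(v_2|c)+(b_2|c).$$
Each of the last three terms involves two elements of one triangular group, with real diagonals, and so vanishes. With (a), this proves (4.6).

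In particular $\sigma$ is a local diffeomorphism. It is proper because $H_J\circ\sigma=\sum(\lambda_j-\lambda_k)|A_{jk}|^2$. Since $\Sigma$ is simply connected, $\sigma$ is a diffeomorphism. ∎

## 5. Multiplicative integrals

Let $M\in\mathcal M=\mathcal S(\mathbb R;i\mathfrak l)$. For $z\in\mathbb C_+$ define $T(t,z)\in L_c$ by
$$\partial_tT=\frac{M(t)}{i(t-z)}\,T,\qquad T(-\infty,z)=1. \tag{5.1}$$
The Hermitian part of the coefficient is $M(t)\operatorname{Im}z/|t-z|^2$. Hence $\|T^{\pm1}\|\le\exp(\pi\|M\|_\infty)$.

For real $z=\xi$, let $T_1$ be the propagator of (5.1) from $-\infty$ to $\xi-\varepsilon$, and $T_3$ the propagator from $\xi+\varepsilon$ to $+\infty$. Both lie in $L$.

**Lemma 5.1.** *The limits*
$$U_-(\xi)=\lim_{\varepsilon\downarrow0}\varepsilon^{iM(\xi)}T_1,\qquad U_+(\xi)=\lim_{\varepsilon\downarrow0}T_3\,\varepsilon^{-iM(\xi)}$$
*exist, with errors $O(\varepsilon^{1/2})$ which may be differentiated in $M$. The functions $U_\pm:\mathbb R\to L$ depend smoothly on $M$, in the space of functions with all derivatives bounded.*

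*Proof.* The function $Y=\varepsilon^{iM(\xi)}T_1$ satisfies
$$\partial_\varepsilon Y=i\,\varepsilon^{iM(\xi)}\,\frac{M(\xi)-M(\xi-\varepsilon)}\varepsilon\,\varepsilon^{-iM(\xi)}\,Y .$$
For $\varepsilon\le1$, each derivative of the coefficient with respect to $\xi$ or a parameter is bounded by a power of $1+|\log\varepsilon|$. For $\varepsilon\ge1$ we use instead $\partial_\varepsilon T_1=-i\varepsilon^{-1}M(\xi-\varepsilon)T_1$. This coefficient and its derivatives are integrable, uniformly in $\xi$. The argument for $U_+$ is the same. ∎

The next result converts the nonlocal part of $\Omega$ into a local term.

**Proposition 5.2.** *The boundary value of $T(\infty,\cdot)$ on $\mathbb R$ is $U_+e^{\pi M}U_-$. As an identity of 2-forms on $\mathcal M$,*
$$\int(U_+|e^{\pi M}|U_-)\,d\xi=-\int\beta(M(\xi))\,d\xi. \tag{5.2}$$

*Proof.* Since $(U_+|1|U_-)=0$, both integrands are Schwartz functions. They depend continuously on $M$ and on the two tangent vectors. The first assertion also passes to limits, by Poisson's formula. We may therefore assume that $M$ and the tangent vectors are finite sums of Hermite functions.

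Let $\mathcal W(z)$ be the form of section 4 for equation (5.1) on the whole $t$-axis. We can move the path to $\mathbb R-i$. This shows that $T(\infty,z)$ and $\mathcal W(z)$ are holomorphic on $\operatorname{Im}z\ge0$. On the new path, the coefficient and its variations have $L^1$ norm $O(1/|z|)$. Hence $\mathcal W=O(z^{-2})$, and
$$\int_{\mathbb R}\mathcal W(\xi)\,d\xi=0 .$$

To evaluate at $z=\xi$, use the real axis indented along $t=\xi-\varepsilon e^{ic}$, $0\le c\le\pi$. On this semicircle (5.1) becomes $\partial_cT=M(t)T$. Its propagator is therefore $T_2=e^{\pi M(\xi)}+O(\varepsilon)$, and $\operatorname{Im}\mathcal W_2=\beta+O(\varepsilon)$. Letting $\varepsilon\to0$ in $T_3T_2T_1$ proves the first assertion.

The straight parts of the path have real $\mathcal W$. With $\ell=\varepsilon^{iM(\xi)}$, it follows from (4.5) and (4.1) that
$$\begin{aligned}\operatorname{Im}\mathcal W(\xi)&=\beta+(U_+\ell|e^{\pi M}|\ell^{-1}U_-)+o(1)\\&=\beta+(U_+|e^{\pi M}|U_-)+(\ell|e^{\pi M}|\ell^{-1})+o(1).\end{aligned}$$
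It remains to see that $(\ell|e^{\pi M}|\ell^{-1})=0$. Apply (4.5) with the constant coefficient $M$ to a path made of three segments, with displacements $-i\log\varepsilon$, $\pi$ and $i\log\varepsilon$. The whole path and the middle segment have the same $\mathcal W$. The two vertical segments have real $\mathcal W$. Hence $\langle\ell|e^{\pi M}|\ell^{-1}\rangle$ is real. ∎

**Proposition 5.3.** *The map $M\mapsto\Delta=U_-^{-1}e^{2\pi M}U_-$ is a diffeomorphism of $\mathcal M$ onto $\exp\mathcal M$, and $T(\infty,\cdot)=F[\Delta]$.*

*Proof.* The map is smooth by Lemma 5.1, and the last assertion follows from Proposition 5.2.

Let $\Delta_t$ equal $\Delta$ on $(-\infty,t)$ and $1$ on $(t,\infty)$. For $\xi>t$ the matrix $T(t,\xi)$ is unitary. For $\xi<t$ it differs from $T(\infty,\xi)$ by a unitary left factor. Hence $T(t,\cdot)=F[\Delta_t]$, and so $\Delta$ determines $M$.

Conversely, let $\Delta\in\exp\mathcal M$ and put $F_t=F[\Delta_t]$. The translate $\Phi_t(z)=F_t(z+t)$ is the factor of the function equal to $\Delta(\xi+t)$ for $\xi<0$ and to $1$ for $\xi>0$. This function is smooth in $t$ with values in $1+L^2\cap L^\infty$, with bounded derivatives. By Lemma 3.2 the same is true of $\Phi_t^{\pm1}$, with values in $1+H^2$.

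For $t'>t$, the quotient $Q=F_{t'}F_t^{-1}$ is unitary on $\mathbb R\setminus[t,t']$. By reflection it extends to a bounded holomorphic function on $\mathbb C\setminus[t,t']$, with $Q(\infty)=1$. Its jump across the slit is $O(\|\Delta(\xi)-1\|)$. Represent $Q-1$ as the Cauchy integral of this jump, divide by $t'-t$, and let $t'\to t$. We obtain
$$\partial_tF_t\,F_t^{-1}=\frac{M(t)}{i(t-z)},\qquad \|M(t)\|\le C\|\Delta(t)-1\|,$$
for some matrix $M(t)$. The symmetry $Q(\bar z)^*Q(z)=1$ makes $M(t)$ Hermitian, so $M(t)\in i\mathfrak l$. Setting $z=t+i$ gives
$$M(t)=\big((\partial_t\Phi_t-\partial_z\Phi_t)\Phi_t^{-1}\big)(i).$$
Thus $M$ has bounded derivatives with respect to $t$ and any parameters. By Remark (2.4), $M$ belongs to $\mathcal M$ and depends smoothly on $\Delta$.

Finally, $F_t\to1$ as $t\to-\infty$ and $F_t\to F[\Delta]$ as $t\to+\infty$. Hence $F_t=T(t,\cdot)$, and $M$ is mapped to $\Delta$. ∎

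## 6. Proofs of Theorems 3.4 and 3.5: Birkhoff coordinates

*Proof of Theorem 3.4.* Given $A\in\mathcal S(\mathbb R;\mathfrak m)$, let $M(\xi)=M(A(\xi))$, form $U_\pm$, and set
$$s(\xi)=U_+(\xi)\,\sigma(A(\xi))\,U_-(\xi). \tag{6.1}$$
Then
$$v(s)=U_-^{-1}v(\sigma(A))U_-,\qquad\delta(s)=U_+e^{\pi M}U_- .$$
By Propositions 5.2 and 5.3, $\delta(s)=F[\Delta(v(s))]$. An element of $K_*$ is determined by its factors $v$ and $\delta$. Proposition 3.3 therefore shows that $s$ is the scattering matrix of a unique $q\in P_0$, which depends smoothly on $A$.

The map $A\mapsto q$ is inverted as follows. Given $q$, and hence $v$, Proposition 5.3 provides a unique $M$ with $U_-^{-1}e^{2\pi M}U_-=\Delta(v)$. Define $A$ by
$$v(\sigma(A))=U_-vU_-^{-1}.$$
Then $\delta(\sigma(A))^2=U_-\Delta(v)U_-^{-1}=e^{2\pi M}$, so $M(A)=M$. Thus $A$ is the unique preimage of $q$. Each step is smooth and preserves the Schwartz class.

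By (4.4), (4.3), (5.2) and (4.6), in that order,
$$\begin{aligned}2\pi\Omega=\int\omega(s)\,d\xi&=\int\big[\omega(\sigma(A))+(U_+|e^{\pi M}|U_-)\big]d\xi\\&=\int\big[\omega(\sigma(A))-\beta(M)\big]d\xi=\int\omega_0(A)\,d\xi .\end{aligned}$$

Since $\mu$ is central in $\mathfrak l$, (5.1) gives
$$\operatorname{tr}(\mu\log\delta(z))=\int\frac{\operatorname{tr}(\mu M(t))}{i(t-z)}\,dt=\frac1{2\pi}\sum_\nu\mu_\nu\int\frac{|a_\nu(t)|^2}{t-z}\,dt .$$
Expanding at infinity proves (3.6). ∎

*Proof of Theorem 3.5.* Now $L$ is a torus and $\beta=0$. Every $s\in K_*$ can be written
$$s=u\,\sigma(A')\,u,\qquad u\in L,\quad A'\in\mathfrak m, \tag{6.2}$$
where $u^2$ is the unitary part of $\delta(s)$. A different square root $u$ changes only the signs of the coordinates $a'_\nu$. Hence $p_\nu=|a'_\nu|^2$ and $\theta_\nu=\arg a'_\nu$ (mod $\pi$) are functions of $s$. Since $L_c$ is abelian, $(u|e^{\pi M}|u)=0$. So (4.3) gives the pointwise identity
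$$\omega=\omega_0(A')=\sum d\theta_\nu\wedge dp_\nu .$$

For the scattering matrix (6.1) take
$$u(\xi)=\exp\Big(\frac12\,\mathrm{p.v.}\!\int\frac{M(t)\,dt}{i(t-\xi)}\Big).$$
Then $u^2=U_+U_-$, and (6.2) holds with $A'=\operatorname{Ad}(u^{-1}U_+)A$. The conjugating factor depends only on $M$, and $M(A')=M(A)$. Hence $A\mapsto A'$ is a diffeomorphism of $\mathcal S(\mathbb R;\mathfrak m)$ which preserves each $|a_\nu|$. By (4.4), $\Omega=\Omega_0(A')$, so we may use $A'$ as coordinates.

A flow generated by the actions rotates the $a'_\nu(\xi)$ and fixes $u$. By (6.2) it acts pointwise on $s$. For $U(n)$ we use the map $\sigma$ of Proposition 4.4(b). Its inverse is obtained by removing one rotation at a time, and so is elementary. ∎

**(6.3) Example.** For $n=3$ the actions are
$$p_{13}=-\log(1-|s_{13}|^2),\qquad p_{12}=-\log|s_{11}|^2-p_{13},\qquad p_{23}=-\log|s_{33}|^2-p_{13}.$$
The third action in [BS] is $|s_{22}|^2$, and it is that choice which leads to elliptic integrals.

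## 7. Bound states; proof of Theorem 3.6

Fix $z_0=\xi+i\eta\in\mathbb C_+$, and put
$$t=z-z_0,\qquad\zeta=\frac{z-z_0}{z-\bar z_0}.$$
A germ at $z_0$ is *regular* if it and its inverse are holomorphic. Let $G(\mathcal O)$ and $L_c(\mathcal O)$ be the groups of regular germs with values in $G$ and $L_c$. The *polar part* of a regular germ $S$ which meets $G_*$ is the coset $G(\mathcal O)v(S)$. For the germ $S$ of a potential, this coset equals $G(\mathcal O)\Psi(x,\cdot)$.

The model for a singular point of type $\alpha$ is
$$S_\alpha=\iota_\alpha\begin{pmatrix}0&1\\-1&t\end{pmatrix},\qquad v_\alpha=v(S_\alpha)=\exp(e_{-\alpha}/t),\qquad b_\alpha=S_\alpha v_\alpha,\qquad\delta(S_\alpha)=t^{-h_\alpha}.$$

**Lemma 7.1.** (a) *A regular germ $S$ crosses $D_\alpha$ transversally if and only if $S=pS_\alpha p'$, with regular germs $p\in B^+$ and $p'\in B^-$. Its polar part then belongs to*
$$Y_\alpha=\{G(\mathcal O)v_\alpha\ell:\ \ell\in L_c(\mathcal O)\}.$$

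(b) *For a family of such germs, $\operatorname{Res}\varpi(S)$ depends only on $\delta(S)$ and the polar part.*

*Proof.* (a) The vector $\partial_tS_\alpha\,S_\alpha^{-1}=e_{-\alpha}$ is transversal to $D_\alpha$. Hence $(p,u,p')\mapsto pS_\alpha(u)p'$ is a submersion at $u=0$, and we can lift $S$ through it. Transversality means that $u=t\varphi^2$ with $\varphi(0)\ne0$. Now $S_\alpha(u)=\varphi^{-h_\alpha}S_\alpha(t)\varphi^{-h_\alpha}$, which gives the factorization. If $p'=n\ell$ with $n\in N^-$, then $v(S)=\ell^{-1}n^{-1}v_\alpha\ell$.

(b) If $S$ and $S'$ have the same data, then $S'=(b'b^{-1})S(vv'^{-1})$. The two outer factors are regular and unipotent, so (4.2) applies. ∎

The set $Y_\alpha$ is an orbit of an algebraic group of jets in a finite dimensional Grassmannian of lattices. It is therefore a locally closed submanifold. We define $X_\alpha=\mathbb C_+\times Y_\alpha$.

**Lemma 7.2.** *Let $f$ be a meromorphic $G$-valued germ at $z_0$. There is a unique rational $G$-valued function $g[f]$ which is regular away from $z_0$ and $\bar z_0$, is unitary on $\mathbb R$, equals $1$ at infinity, and makes $g[f]f$ regular at $z_0$.*

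*It depends only on $fG(\mathcal O)$, and it is diagonal if $f$ is. When $\det f$ is regular and the orders of the poles of $f^{\pm1}$ are bounded, it is a smooth function of $z_0$ and of finitely many Laurent coefficients of $f$.*

*Proof.* For $GL(n)$, after a Möbius transformation, this is the identification of lattices with polynomial unitary loops [PS, §8.3]. The loop is read off from the orthogonal projection onto the lattice $f\mathcal O^n$ in a finite dimensional quotient. That lattice is the range of a matrix of constant rank formed from the Laurent coefficients, which gives smoothness. If $f$ fixes a vector $e$ in a rational representation, then $g[f]e$ has no poles and equals $e$. Hence $g[f]$ takes values in $G$, or in $L_c$, when $f$ does. ∎

We use these factors in the dressing method of [ZS]. Suppose that $f(x,z)$ is a meromorphic germ which solves (3.1), and let $g=g[f(x,\cdot)]=1+g_1/z+\cdots$. The rational function $g_xg^{-1}+g(zJ+q)g^{-1}$ equals $(gf)_x(gf)^{-1}$, so it is holomorphic at $z_0$. By symmetry it is holomorphic at $\bar z_0$. It therefore equals $zJ+\tilde q$, where
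$$\tilde q=q+[g_1,J]. \tag{7.1}$$

**Proposition 7.3.** *There is a diffeomorphism $(q,z_0,\tau)\mapsto(\tilde q,z_0)$ between the following two manifolds:*

* *the triples with $q$ generic, $(z_0,\tau)\in X_\alpha$, and $z_0$ nonsingular for $q$;*
* *the pairs with $\tilde q$ generic and $z_0$ a singular point of $\tilde q$ of type $\alpha$.*

*The other singular points and their types are unchanged. There are a rational diagonal function $\gamma$ and a regular germ $S_1$, both depending only on $(z_0,\tau)$, such that*
$$\tilde\delta=\gamma\delta,\qquad\tilde s=\gamma s,\qquad \tilde S=\gamma S\ \text{ away from }z_0,\qquad \tilde S=S_1\delta\ \text{ near }z_0. \tag{7.2}$$
*The germ $S_1$ has diagonal factor $\gamma$ and polar part $\tau$.*

*Proof.* Let $\tau=G(\mathcal O)v_\alpha\ell$, and dress $q$ with $f=\Psi\,(v_\alpha\ell\delta)^{-1}$. Modulo right factors in $G(\mathcal O)$, this germ equals each of
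$$m\,\delta^{-1}\ell^{-1}(v_\alpha^{-1})^x\qquad\text{and}\qquad m\,\delta^{-1}\ell^{-1}(b_\alpha^{-1})^x .$$
The first tends rapidly to a regular germ as $x\to-\infty$. The second tends rapidly to $\ell^{-1}t^{h_\alpha}$ as $x\to+\infty$. By Lemma 7.2, $g$ tends rapidly, with all derivatives, to $1$ at $-\infty$ and to
$$\gamma=g[\ell^{-1}t^{h_\alpha}]$$
at $+\infty$. Taking $q=0$ shows that $\gamma$ depends only on $(z_0,\tau)$. By (7.1), $\tilde q$ belongs to $P$ and depends smoothly on the data. Also $\tilde\Psi=g\Psi$.

Away from $z_0$, the functions $g\psi^-$ and $g\psi^+\gamma^{-1}$ are frames for $\tilde q$. This gives the first three relations in (7.2). Near $z_0$, put $k=\gamma\ell^{-1}t^{h_\alpha}\in L_c(\mathcal O)$ and
$$\tilde\psi^-=gf\,\ell\delta,\qquad\tilde\psi^+=gf\,S_\alpha^{-1}k^{-1}.$$
These solutions are regular at $z_0$. They have the limits required of frames on a small circle, and hence inside it by the maximum principle. Thus $\tilde S=S_1\delta$ with $S_1=kS_\alpha\ell$. By Lemma 7.1, $\tilde q$ is generic and $z_0$ has type $\alpha$.

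Conversely, given $(\tilde q,z_0)$, dress $\tilde q$ with $\tilde g=g[\tilde\Psi]$. The two expressions $\tilde\Psi=\tilde\psi^-v(\tilde S)=\tilde\psi^+b(\tilde S)$ show, as before, that $\tilde g$ tends rapidly to $1$ at $-\infty$ and to $g[\tilde\delta]$ at $+\infty$. We obtain a generic potential $q$ with $\Psi=\tilde g\tilde\Psi$. By the maximum principle, $z_0$ is nonsingular for $q$.

Let $\tau$ be the polar part of $\tilde S$ multiplied on the right by $\delta^{-1}$. It lies in $Y_\alpha$ by Lemma 7.1, and $(q,\tau)$ depends smoothly on $\tilde q$. The uniqueness in Lemma 7.2 shows that the two constructions are inverse to each other, with $g=\tilde g^{-1}$. ∎

**Proposition 7.4.** *Under this diffeomorphism $\Omega(\tilde q)=\Omega(q)+\Omega_\alpha$, where*
$$\Omega_\alpha=-\operatorname{Re}\operatorname{Res}_{z_0}\varpi(S_1).$$

*Proof.* Insert (7.2) in (4.4) and apply Lemma 4.1. The last term of (4.2) is real on $\mathbb R$ and holomorphic at each singular point, so it never contributes. We obtain
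$$\Omega(\tilde q)-\Omega(q)-\Omega_\alpha=\frac1{2\pi}\int(\gamma|\delta)\,d\xi-\operatorname{Re}\sum\operatorname{Res}\langle\gamma|\delta\rangle,$$
where the sum is over all singular points of $\tilde q$. The form $\langle\gamma|\delta\rangle$ has no other poles in $\mathbb C_+$ and is $O(z^{-2})$. By the residue theorem the right side vanishes. ∎

*Proof of Theorem 3.6.* The form $\Omega_\alpha$ is closed and nondegenerate because it is a direct summand of $\Omega$. Removing the singular points one at a time and then applying Theorem 3.4 proves (a).

For (b), consider the rational function $\operatorname{tr}(\mu\gamma^{-1}\partial_z\gamma)$. It is real on $\mathbb R$ and vanishes at infinity. Since $\gamma=kt^{-h_\alpha}\ell$, its principal part at $z_0$ is $-\operatorname{tr}(\mu h_\alpha)/t$. Hence
$$\operatorname{tr}(\mu\log\gamma)=-\operatorname{tr}(\mu h_\alpha)\log\zeta. \tag{7.3}$$
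Expanding this at infinity and using $\tilde\delta=\gamma\delta$ gives (b).

For (c), let $c\in\mathbb C$ act on $X_\alpha$ by $S_1\mapsto e^{cJ}S_1e^{-cJ}$. This action fixes $z_0$ and $\gamma$. If $c$ is treated as a variable, then (4.2) and (7.3) show that $\Omega_\alpha$ changes by
$$-\operatorname{Re}\operatorname{Res}\big(2\,dc\wedge\operatorname{tr}(J\gamma^{-1}d\gamma)\big)=-2\operatorname{Re}\big(\operatorname{tr}(Jh_\alpha)\,dc\wedge dz_0\big).$$
Here we used $\operatorname{Res}d\log\zeta=-dz_0$. Since $\operatorname{tr}(Jh_\alpha)\ne0$, the Hamiltonian vector fields of $\xi$ and $\eta$ are generators of the action. They preserve $z_0$, which proves (c).

In the two cases of (d), the conjugates of $e_{-\alpha}$ under $L_c$ commute with one another. So each $\tau\in Y_\alpha$ is $G(\mathcal O)\exp(C/t)$ for a unique such conjugate $C$. When $J$ is regular, $C$ is a nonzero multiple of $e_{-\alpha}$. For $U(n)$, it is a matrix of rank one in the block $(a+1,a)$. In both cases we can write
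$$C=2i\eta\,e^{-\rho}\,\kappa e_{-\alpha}\kappa^{-1},\qquad\rho\in\mathbb R,\quad\kappa\in L .$$
Then $\gamma=\kappa\zeta^{-h_\alpha}\kappa^{-1}$, and by Lemma 7.1(b) we may compute with
$$S_1=\kappa S'\kappa^{-1},\qquad S'=\iota_\alpha\begin{pmatrix}0&e^\rho\\-e^{-\rho}&\zeta\end{pmatrix}.$$
Write $h=h_\alpha$ and $\Theta=\kappa^{-1}d\kappa$. Direct computation gives
$$\varpi(S')=-\operatorname{tr}(h^2)\,d\rho\wedge d\log\zeta,$$
$$\langle\kappa|\zeta^{-h}|\kappa^{-1}\rangle=-2\operatorname{tr}(h\Theta)\wedge d\log\zeta-\operatorname{tr}(\zeta^{h}\Theta\zeta^{-h}\wedge\Theta).$$
For $k>0$ we have $\operatorname{Res}\zeta^{-k}=2ik\eta$. Decomposing $\Theta$ into eigenvectors of $\operatorname{ad}h$, we find that the last trace has residue
$$-i\eta\operatorname{tr}([h,\Theta]\wedge\Theta)=2i\eta\,d\operatorname{tr}(h\Theta).$$
Therefore, by (4.2),
$$\Omega_\alpha=\operatorname{tr}(h^2)\,d\xi\wedge d\rho-2\,d\big(\eta\operatorname{Im}\operatorname{tr}(h\Theta)\big).$$
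For regular $J$, take $\kappa=\exp(i\phi h/2)$. For $U(n)$, let $y$ and $y'$ be $\sqrt{2\eta}$ times the two columns of $\kappa$ at which $h$ has the entries $1$ and $-1$. This gives the formulas in (d).

It remains to prove that the generic potentials are open and dense. By Proposition 3.1, the singular points of all potentials near a given $q$ lie in a fixed compact half disc. On that set Definition (3.7) is an open condition on $S$.

For density, perturb $q$ by a compactly supported $\dot q$, keeping $\psi^\pm$ fixed near $\pm\infty$. We claim that for each $z$ with $\operatorname{Im}z\ge0$, the map $\dot q\mapsto S(z)B^-\in G/B^-$ has surjective differential at $\dot q=0$. Otherwise there is a nonzero $Y_0\in\mathfrak n^-$ such that $Y=\psi^-Y_0(\psi^-)^{-1}$ satisfies
$$\operatorname{Re}\int\operatorname{tr}(Y\dot q)\,dx=0\qquad\text{for all }\dot q .$$
This means that $Z=Y-Y^*$ is diagonal. But
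$$\partial_xZ=[q,Z]+z[J,Y]-\bar z[J,Y^*],$$
and the right side is off-diagonal. So $Z$ is constant. Since $\pi_0Y\to0$ as $x\to-\infty$, we have $Z=0$. Then $Y$ is both Hermitian and nilpotent, so $Y=0$. This contradiction proves the claim.

By compactness there is a finite dimensional space of perturbations on which the map is a submersion near $0$, for every $z$ in the half disc. Sard's theorem now shows that for almost every small $\dot q$ in this space, $S$ is transversal to every double coset, both on $\mathbb R$ and on $\mathbb C_+$. On $\mathbb R$ it then meets only $G_*$. On $\mathbb C_+$ it meets only $G_*$ and, transversally, the $D_\alpha$. Thus $q+\dot q$ is generic. ∎
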